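\documentclass[12pt]{amsart}

\usepackage{enumerate,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{\mathbb{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\AND}{\quad\text{and}\quad}

\begin{document}

\title{A short proof of the improved bound in Weaver's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the bound of Bownik, Casazza, Marcus, and Speegle in Weaver's $KS_2$ conjecture, in which one application of interlacing replaces the multivariate barrier estimates. The same argument proves the theorem of Marcus, Spielman, and Srivastava, and we deduce the optimal order of the number of parts in the Feichtinger conjecture.
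\end{abstract}
\maketitle

\section{Introduction}

Our aim is to simplify the proof of a quantitative form of the solution to the Kadison--Singer problem \cite{KS}. Weaver \cite{We} recast that problem as a question about partitioning a tight frame of short vectors. Marcus, Spielman, and Srivastava answered it by means of the following theorem \cite[Theorem 1.4]{MSS}.

\begin{theorem}[Marcus--Spielman--Srivastava]\label{thm:mss}
Let $\epsilon>0$, and let $v_1,\dots,v_m$ be independent, finitely supported random vectors in $\C^d$ satisfying
\begin{equation}\label{eq:hyp}
\sum_{i=1}^m \E\, v_iv_i^* \preceq \bI \AND \max_i \E\|v_i\|^2\le\epsilon .
\end{equation}
Then $\|\sum_i v_iv_i^*\|\le(1+\sqrt\epsilon)^2$ with positive probability.
\end{theorem}

We give a new proof of the sharper estimate for two-valued vectors, which is the main result of \cite{BCMS}.

\begin{theorem}[Bownik--Casazza--Marcus--Speegle]\label{thm:main}
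In the setting of Theorem~\ref{thm:mss}, assume also that $\epsilon<1/2$ and that each $v_i$ takes at most two values. Then
\[
\PP\left(\bigg\|\sum_{i=1}^m v_iv_i^*\bigg\|\le 1+2\sqrt{\epsilon(1-\epsilon)}\right)>0 .
\]
\end{theorem}

Both theorems were originally stated with $\sum_i\E\,v_iv_i^*=\bI$. The familiar relaxation to an inequality costs nothing here. Theorem~\ref{thm:main} gives Weaver's conjecture $KS_2$ for all $\eta>4$.

\begin{corollary}\label{cor:KS2}
Let $\eta>4$, and let $u_1,\dots,u_m\in\C^d$ be vectors of norm at most $1$ with $\sum_i u_iu_i^*=\eta\bI$. Then $[m]=\{1,\dots,m\}$ splits into two sets $I_1,I_2$ with
\[
\bigg\|\sum_{i\in I_k}u_iu_i^*\bigg\|\le\frac\eta2+\sqrt{2(\eta-2)}<\eta,\qquad k=1,2.
\]
\end{corollary}

For completeness we also derive the quantitative Feichtinger theorem of \cite{BCMS}.

\begin{theorem}\label{thm:fei}
A Bessel sequence with bound $1$ in a Hilbert space, all of whose vectors have norm at least $\gamma>0$, can be partitioned into at most $100/\gamma^2$ Riesz sequences.
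\end{theorem}

\subsection{Review of earlier proofs}

The method of \cite{MSS0,MSS} compares $\|\sum_i v_iv_i^*\|$ with the largest root of the expected characteristic polynomial. In terms of $A_i=\E\,v_iv_i^*$, this is the \emph{mixed characteristic polynomial}
\begin{equation}\label{eq:mu}
\mu(x)=\prod_{i=1}^m(1-\partial_{z_i})\det\bigg[x\bI+\sum_{i=1}^m z_iA_i\bigg]\bigg|_{z_1=\dots=z_m=0}.
\end{equation}
Theorem~\ref{thm:main} is thereby reduced to the following root bound, which we also prove.

\begin{theorem}\label{thm:mixed}
Let $0<\epsilon<1/2$, and let $A_1,\dots,A_m$ be positive semidefinite $d\times d$ matrices with $\rank A_i\le2$, $\Tr A_i\le\epsilon$, and $\sum_iA_i\preceq\bI$. Then all roots of $\mu$ are real and smaller than $1+2\sqrt{\epsilon(1-\epsilon)}$.
\end{theorem}

When $\sum_iA_i=\bI$, the substitution $y_i=x+z_i$ gives the formulation in \cite[Theorem 1.5]{BCMS}.

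The earlier proofs use the multivariate barrier method. At each step one shows that a reference point stays above the roots of a polynomial. One must then show that the logarithmic derivatives in the remaining variables do not increase, and this is the hard part. In \cite{BCMS} it rests on the Helton--Vinnikov theorem and on identities and inequalities for mixed discriminants. Br\"and\'en \cite{Br} uses G{\aa}rding's theory of hyperbolic polynomials instead, and derives correlation inequalities for higher derivatives. Leake and Ravichandran \cite{LR} obtain Corollary~\ref{cor:KS2} by a barrier argument for a generalized characteristic polynomial. Xu, Xu, and Zhu \cite{XXZ} extend that approach to prove Theorem~\ref{thm:mixed} and its analogue for every rank.

There are also recent proofs of Weaver's conjecture that avoid interlacing families; see \cite{AS,Ka}, the short argument communicated by Bansal \cite{Ba}, and the references there. As far as we know, none of them reaches the bound of Theorem~\ref{thm:main}. For example, the estimate in \cite{Ba} gives $KS_2$ for $\eta>25$.

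Our proof keeps the expected characteristic polynomial and dispenses with the hard part of the barrier method. The induction has a single hypothesis: an expected determinant is positive at every matrix
\[
N-ww^*,\qquad N\succeq t\bI,\quad \|w\|^2<t .
\]
On a line through $N$ in the direction $A_i$, this hypothesis keeps all roots at distance at least $t/\epsilon$. By interlacing, subtracting $ww^*$ lets at most one root come closer. This is enough to reproduce the hypothesis at the next step, with exactly the constant of Theorem~\ref{thm:main}. Beyond linear algebra, the proof uses only Hurwitz's theorem and the continuity of the roots of a monic polynomial.

\subsection{Organization}
Section~\ref{sec:det} proves three standard facts about expected determinants. Section~\ref{sec:pos} contains the new induction step. Theorems~\ref{thm:mss}, \ref{thm:main}, and \ref{thm:mixed} and Corollary~\ref{cor:KS2} follow in Section~\ref{sec:proof}, and Theorem~\ref{thm:fei} in Section~\ref{sec:fei}.

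\section{Expected determinants and their properties}\label{sec:det}

Write $\CH=\{s\in\C:\Im s>0\}$. For a square matrix $Z$, put $\Im Z=(Z-Z^*)/(2\ii)$. Roots are always counted with multiplicity.

\begin{definition}
An \emph{expected determinant} is a polynomial function on the complex $d\times d$ matrices of the form
\[
f(Z)=\E\det\bigg[Z+H-\sum_{i=1}^n v_iv_i^*\bigg],
\]
where $n\ge0$, $H$ is a fixed Hermitian matrix, and $v_1,\dots,v_n$ are independent, finitely supported random vectors.
\end{definition}

Such an $f$ is real on Hermitian matrices. If $A\succeq0$, then $s\mapsto f(Z+sA)$ has degree at most $\rank A$, as one sees by diagonalizing $A$. Let $\partial_Af(Z)$ denote its derivative at $s=0$. For $w\in\C^d$ we thus have
\begin{equation}\label{eq:affine}
f(Z+sww^*)=f(Z)+s\,\partial_{ww^*}f(Z).
\end{equation}
Since $\partial_Af$ is linear in $A$, every finitely supported random vector $v$ satisfies
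\begin{equation}\label{eq:average}
\E f(Z-vv^*)=(1-\partial_A)f(Z),\qquad\text{where } A=\E\,vv^*.
\end{equation}
Iterating \eqref{eq:average} gives the formula \cite[Theorem 4.1]{MSS} for the polynomial \eqref{eq:mu}:
\begin{equation}\label{eq:expected}
\mu(x)=\E\det\bigg[x\bI-\sum_{i=1}^m v_iv_i^*\bigg]
\end{equation}
whenever the $v_i$ are independent and $\E\,v_iv_i^*=A_i$.

The first lemma is the stability property used in \cite{MSS}, stated on the matrix upper half-plane as in \cite{JT}.

\begin{lemma}[Stability]\label{lem:stable}
Let $f$ be an expected determinant, let $\Im Z\succ0$, and let $w\in\C^d$. Then
\[
f(Z)\ne0\AND \frac{f(Z-ww^*)}{f(Z)}\in\CH\cup\{1\}.
\]
\end{lemma}

\begin{proof}
For a given $f$, the first assertion (for all $Z$) implies the second. Indeed, put $c=\partial_{ww^*}f(Z)/f(Z)$. If $\Im s\ge0$, then $\Im(Z+sww^*)\succ0$, so $1+sc\neq0$ by \eqref{eq:affine}. Hence $c=0$ or $\Im c<0$, and the ratio in question equals $1-c$.

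We prove the first assertion by induction on $n$. For $n=0$, the matrix $Z+H$ is invertible because $\Im(u^*(Z+H)u)>0$ for $u\ne0$. If the lemma holds for $f$ and $v$ is a further random vector, then $\E f(Z-vv^*)/f(Z)$ lies in the convex set $\CH\cup\{1\}$, and so is nonzero.
\end{proof}

Next comes the analogue of eigenvalue interlacing under a rank one perturbation. Its proof is the classical argument for rational functions that preserve a half-plane.

\begin{lemma}[Interlacing]\label{lem:interlace}
Let $f$ be an expected determinant, $N$ a Hermitian matrix, $A\succeq0$, and $w\in\C^d$. Suppose that neither of the polynomials
\begin{equation}\label{eq:pq}
p(s)=f(N+sA)\AND q(s)=f(N-ww^*+sA)
\end{equation}
is identically zero. Then both have only real roots, and in any interval $q$ has at most one more root than $p$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:stable} at $Z=N+sA+\ii\tau\bI$, with $s\in\CH$, and let $\tau\downarrow0$. By Hurwitz's theorem, $p$ and $q$ have no roots in $\CH$. Their coefficients are real, so their roots are real. The same limit shows that the rational function $h=q/p$ satisfies $\Im h\ge0$ on $\CH$.

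Near a zero $x$ of $h$, write $h(s)=a(s-x)^k+O(|s-x|^{k+1})$ with $a$ real and nonzero. Then $a\sin k\varphi\ge0$ for all $0<\varphi<\pi$, which forces $k=1$ and $a>0$. Thus every zero of $h$ is simple, and $h$ passes from negative to positive values there. Any two zeros are therefore separated by a pole. Finally, in any interval, the number of roots of $q$ minus the number of roots of $p$ equals the number of zeros of $h$ minus the number of its poles.
\end{proof}

The last fact is the selection principle of \cite{MSS0,MSS}. We prove it by a continuity argument of the kind used in \cite{Tao}.

\begin{lemma}[Selection]\label{lem:select}
Let $v_1,\dots,v_m$ be independent and finitely supported. If the polynomial \eqref{eq:expected} is positive on $[\lambda,\infty)$, then $\|\sum_iv_iv_i^*\|<\lambda$ with positive probability.
\end{lemma}

\begin{proof}
Let the law of each $v_i$ vary over the simplex of probability measures on its original support. The polynomial \eqref{eq:expected} is always monic of degree $d$. It is real-rooted by Lemma~\ref{lem:interlace} with $N=0$, $A=\bI$, and $w=0$.

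Its value at $\lambda$ is an affine function of each law separately. We can therefore move the laws, one at a time, along segments to point masses without decreasing this positive value. The largest root moves continuously and never equals $\lambda$, so it stays below $\lambda$. At the end it is the norm of $\sum_iv_iv_i^*$ for an outcome of positive probability.
\end{proof}

\section{Application to positivity}\label{sec:pos}

Fix $\epsilon,t>0$ and define
\[
\Omega=\{N-ww^*:\ N\succeq t\bI,\ \|w\|^2<t\}.
\]
This set consists of positive definite matrices, contains every $N\succeq t\bI$, and is closed under adding positive semidefinite matrices. Positivity on $\Omega$ controls all roots but one in each positive semidefinite direction.

\begin{lemma}\label{lem:roots}
Let $f$ be an expected determinant that is positive on $\Omega$. Let $M\in\Omega$, and let $A\succeq0$ have trace at most $\epsilon$. Then the roots of $q(s)=f(M+sA)$ are $-b_1,-b_2,\dots$, where
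\[
0<b_1\le b_2\le\cdots\AND\sum_{j\ge2}\frac1{b_j}\le\frac\epsilon t .
\]
\end{lemma}

\begin{proof}
Write $M=N-ww^*$ as in the definition of $\Omega$, and let $p$ be as in \eqref{eq:pq}. Both $p$ and $q$ are positive on $[0,\infty)$, so by Lemma~\ref{lem:interlace} their roots are real and negative. Denote those of $p$ by $-a_1\ge-a_2\ge\cdots$.

If $u$ is a unit vector and $0\le s<t$, then $N-suu^*\in\Omega$, so $f(N)-s\,\partial_{uu^*}f(N)>0$ by \eqref{eq:affine}. Hence $\partial_{uu^*}f(N)\le f(N)/t$. Summing over a spectral decomposition of $A$ gives
\[
\sum_j\frac1{a_j}=\frac{p'(0)}{p(0)}=\frac{\partial_Af(N)}{f(N)}\le\frac{\Tr A}{t}\le\frac\epsilon t .
\]
For $j\ge2$, the interval $[-b_j,0]$ contains at least $j$ roots of $q$, and so at least $j-1$ roots of $p$ by Lemma~\ref{lem:interlace}. Thus $b_j\ge a_{j-1}$, and the estimate follows.
\end{proof}

\begin{proposition}\label{prop:step}
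Let $f$ be an expected determinant that is positive on $\Omega$. Let $v$ be a finitely supported random vector such that $A=\E\,vv^*$ has trace at most $\epsilon$. Let $\delta>0$, and assume that
\[
\text{\rm(i)}\ \ \rank A\le2\ \text{ and }\ \frac1\delta+\frac1{\delta+t/\epsilon}\le1,
\qquad\text{or}\qquad
\text{\rm(ii)}\ \ \frac1\delta+\frac\epsilon t\le1 .
\]
Then the expected determinant $g(Z)=\E f(Z+\delta A-vv^*)$ is positive on $\Omega$.
\end{proposition}

\begin{proof}
Let $M\in\Omega$. By \eqref{eq:average}, in the notation of Lemma~\ref{lem:roots},
\[
g(M)=q(\delta)-q'(\delta)=q(\delta)\bigg(1-\sum_j\frac1{\delta+b_j}\bigg),
\]
and $q(\delta)>0$. The term $j=1$, if present, is strictly less than $1/\delta$. In case (i) there is at most one other term, and it is at most $1/(\delta+t/\epsilon)$ because $b_2\ge t/\epsilon$. In case (ii) the other terms add up to at most $\epsilon/t$. In both cases the sum is less than $1$.
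\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If $v_i$ takes at most two values, then $A_i=\E\,v_iv_i^*$ has rank at most $2$ and trace $\E\|v_i\|^2\le\epsilon$. By Theorem~\ref{thm:mixed}, which is proved in Section~\ref{sec:mixed}, the monic polynomial \eqref{eq:expected} is positive for $x\ge1+2\sqrt{\epsilon(1-\epsilon)}$. Lemma~\ref{lem:select} now gives Theorem~\ref{thm:main}.

To pass to partitions we use the construction of \cite{MSS}. Suppose that $\sum_iu_iu_i^*\preceq\bI$ and $\|u_i\|^2\le\alpha$. Choose $k_1,\dots,k_m\in[r]$ independently and uniformly, and set
\[
v_i=\sqrt r\,e_{k_i}\otimes u_i\in\C^r\otimes\C^d\AND I_k=\{i:k_i=k\}.
\]
Then \eqref{eq:hyp} holds with $\epsilon=r\alpha$, and $\sum_iv_iv_i^*$ is block diagonal with blocks $r\sum_{i\in I_k}u_iu_i^*$. So Theorems~\ref{thm:mss} and \ref{thm:main}, respectively, provide partitions with
\begin{align}
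\max_{k\in[r]}\bigg\|\sum_{i\in I_k}u_iu_i^*\bigg\|&\le\Big(\frac1{\sqrt r}+\sqrt\alpha\Big)^2,\label{eq:rparts}\\
\max_{k\in[2]}\bigg\|\sum_{i\in I_k}u_iu_i^*\bigg\|&\le\frac12+\sqrt{2\alpha(1-2\alpha)}<1\qquad(r=2,\ \alpha<1/4).\label{eq:twoparts}
\end{align}

\begin{proof}[Proof of Corollary~\ref{cor:KS2}]
Apply \eqref{eq:twoparts} to the vectors $u_i/\sqrt\eta$, with $\alpha=1/\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mixed}}\label{sec:mixed}

Put $c=\sqrt{\epsilon/(1-\epsilon)}$, which lies in $(0,1)$, and take the same parameters as in \cite{BCMS}:
\[
\delta=1+c\AND t=\epsilon\Big(\frac1c-c\Big)>0 .
\]
They satisfy
\[
\frac1\delta+\frac1{\delta+t/\epsilon}=\frac1{1+c}+\frac1{1+1/c}=1
\AND
t+\delta=1+2\sqrt{\epsilon(1-\epsilon)} .
\]
By the spectral theorem, there are independent, finitely supported $v_i$ with $\E\,v_iv_i^*=A_i$. The determinant is positive on $\Omega$. After $m$ applications of Proposition~\ref{prop:step}(i), so is
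\[
f(Z)=\E\det\bigg[Z+\delta\sum_{i=1}^mA_i-\sum_{i=1}^mv_iv_i^*\bigg].
\]
If $x\ge t+\delta$, then $x\bI-\delta\sum_iA_i\succeq t\bI$, so this matrix lies in $\Omega$. By \eqref{eq:expected},
\[
\mu(x)=f\bigg(x\bI-\delta\sum_{i=1}^mA_i\bigg)>0 .
\]
Since $\mu$ is real-rooted by Lemma~\ref{lem:interlace}, the theorem is proved. \qed

\begin{proof}[Proof of Theorem~\ref{thm:mss}]
Repeat the argument with $\delta=1+\sqrt\epsilon$ and $t=\epsilon+\sqrt\epsilon$, using case (ii) of Proposition~\ref{prop:step}. It shows that $\mu(x)>0$ for $x\ge t+\delta=(1+\sqrt\epsilon)^2$, so Lemma~\ref{lem:select} applies.
\end{proof}

\begin{remark}
The scheme of applying $1-\partial_{A_i}$ and shifting by $\delta A_i$, one index at a time, is that of \cite{MSS}. The ratio $\partial_Af(N)/f(N)$ in Lemma~\ref{lem:roots} is their barrier function. Br\"and\'en \cite[Section 5]{Br} expresses bounds on such ratios as membership in a hyperbolicity cone with auxiliary variables. The difference here is that we encode the bound through rank one perturbations of the matrix itself, where interlacing is available. The step that preserves positivity then preserves the barrier bound as well. No estimate of a mixed derivative, and no convexity property of the barrier function, is needed.
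\end{remark}

\begin{remark}
The root bound of \cite[Theorem 1.9]{XXZ} follows in the same way. Suppose that $\rank A_i\le k$, where $k\ge2$, and that $\epsilon<(k-1)^2/k$. Since $y\mapsto y/(1+\delta y)$ is increasing and concave on $[0,\infty)$, Lemma~\ref{lem:roots} gives
\[
\sum_{j\ge2}\frac1{\delta+b_j}\le\Big(\frac\delta{k-1}+\frac t\epsilon\Big)^{-1}.
\]
Put $\beta=1-\epsilon/(k-1)$, $c=\sqrt{\epsilon/\beta}$, $\delta=1+c$, and $t=\epsilon\delta\big(\frac1c-\frac1{k-1}\big)>0$. The right side is then $1-1/\delta$, so the proof of Proposition~\ref{prop:step} applies. Hence the roots of $\mu$ are smaller than $t+\delta=(\sqrt\beta+\sqrt\epsilon)^2$.
\end{remark}

\section{Size of partitions in the Feichtinger Conjecture}\label{sec:fei}

A family $\{\phi_i\}_{i\in I}$ is a \emph{Bessel sequence with bound $B$} if the Gram matrix of every finite subfamily has norm at most $B$. That norm equals $\|\sum\phi_i\phi_i^*\|$, the sum being taken over the subfamily. A Bessel sequence is a \emph{Riesz sequence} if these Gram matrices are also bounded below by a fixed positive multiple of the identity.

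We follow the two-stage argument of \cite[Sections 5 and 6]{BCMS}, with the Naimark complement written in terms of Gram matrices.

\begin{proof}[Proof of Theorem~\ref{thm:fei}]
The norms of the vectors $\phi_i$ lie in $[\gamma,1]$. Shrinking each vector to norm $\gamma$ preserves the Bessel bound and does not change which subfamilies are Riesz sequences. So assume that $\|\phi_i\|=\gamma$ for all $i$.

Suppose first that $I$ is finite, and let $r=\lceil49/\gamma^2\rceil$. By \eqref{eq:rparts}, the family splits into $r$ parts with Bessel bound $B=(8\gamma/7)^2$. Let $G$ be the Gram matrix of one part. Then $0\preceq\bI-G/B\preceq\bI$, so $\bI-G/B$ is the Gram matrix of a family with Bessel bound $1$ and squared norms $15/64<1/4$. By \eqref{eq:twoparts}, this part splits into two sets $S$ whose principal submatrices satisfy
\[
\bI-G_S/B\preceq(1-\theta)\bI,\qquad\text{where }\theta=\frac{16-\sqrt{255}}{32}>0 .
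\]
We obtain $2r\le100/\gamma^2$ sets $S$, each with $G_S\succeq\theta B\,\bI$.

Now let $I$ be arbitrary. For finite $F\subset I$, consider the colorings in the compact space $[2r]^I$ whose color classes within $F$ satisfy this lower bound. They form a nonempty closed set, which decreases as $F$ grows. Any coloring in the intersection of these sets gives the required partition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} E. Akbas and S. Sra, \emph{Boolean small-ball inequalities for discrepancy theory}, arXiv:2609.20785.

\bibitem{Ba} N. Bansal, \emph{A simple walk for algorithmic Kadison--Singer}, arXiv:2612.50729.

\bibitem{BCMS} M. Bownik, P. Casazza, A. W. Marcus, and D. Speegle, \emph{Improved bounds in Weaver and Feichtinger conjectures}, J. Reine Angew. Math. \textbf{749} (2019), 267--293; arXiv:1508.07353.

\bibitem{Br} P. Br\"and\'en, \emph{Hyperbolic polynomials and the Kadison--Singer problem}, arXiv:1809.03255.

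\bibitem{JT} T. J\"orgens and T. Theobald, \emph{Conic stability of polynomials}, Res. Math. Sci. \textbf{5} (2018), Paper No. 26.

\bibitem{KS} R. V. Kadison and I. M. Singer, \emph{Extensions of pure states}, Amer. J. Math. \textbf{81} (1959), 383--400.

\bibitem{Ka} T. Kathuria, \emph{A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison--Singer conjecture}, arXiv:2609.18913.

\bibitem{LR} J. Leake and M. Ravichandran, \emph{Mixed determinants and the Kadison--Singer problem}, arXiv:1609.04195.

\bibitem{MSS0} A. W. Marcus, D. A. Spielman, and N. Srivastava, \emph{Interlacing families I: Bipartite Ramanujan graphs of all degrees}, Ann. of Math. \textbf{182} (2015), 307--325.

\bibitem{MSS} A. W. Marcus, D. A. Spielman, and N. Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. \textbf{182} (2015), 327--350.

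\bibitem{Tao} T. Tao, \emph{Real stable polynomials and the Kadison--Singer problem}, blog post, What's new, November 2013.

\bibitem{We} N. Weaver, \emph{The Kadison--Singer problem in discrepancy theory}, Discrete Math. \textbf{278} (2004), 227--239.

\bibitem{XXZ} Zhiqiang Xu, Zili Xu, and Ziheng Zhu, \emph{Improved bounds in Weaver's $\mathrm{KS}_r$ conjecture for high rank positive semidefinite matrices}, arXiv:2106.09205.

\end{thebibliography}

\end{document}
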